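\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cst}{\textup{C}^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\tens}{\otimes}
\newcommand{\Ahat}{{\widehat A}}
\newcommand{\ahat}{{\widehat a}}
\newcommand{\Ghat}{{\widehat G}}
\newcommand{\Deltahat}{{\widehat\Delta}}
\newcommand{\sigmahat}{{\widehat\sigma}}
\newcommand{\rhohat}{{\widehat\rho}}
\newcommand{\pitilde}{{\widetilde\pi}}
\newcommand{\tautilde}{{\widetilde\tau}}
\newcommand{\Sl}[1]{\left\langle #1\right\rangle}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}

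\begin{document}

\title[A short proof of Landstad duality]{A short proof of Landstad duality for\\ locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy and Woronowicz proved that for a locally compact quantum group $G$, regular or not, weak $G$-dynamical systems correspond bijectively to $G$-products. We give a simpler proof. The existence of the dual action and the uniqueness of the crossed product, obtained originally by two different arguments, turn out to be two cases of one absorption principle. The principle is proved by taking a direct sum of two representations. Neither canonical Heisenberg pairs nor norm computations are needed. The proof also shows that the Podle\'s condition in the definition of a $G$-product follows from a weaker continuity condition.
\end{abstract}

\maketitle

\section{Introduction}

The idea of this note can be seen in the case of a single automorphism $\alpha$ of a $\cst$-algebra $D$. Let $\pi$ be a faithful representation of $D$ on a Hilbert space $K$, and let $s$ be the shift $e_n\mapsto e_{n-1}$ of $\ell^2(\mathbb Z)$. For $d\in D$ let $\pitilde(d)$ be the diagonal operator on $K\tens\ell^2(\mathbb Z)$ with entries $\pi(\alpha^n(d))$. The crossed product $B_\pi$ is the closed linear span of the operators $(\I\tens s^n)\pitilde(d)$. We make two observations.

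First, the elements of $B_\pi$ are matrices with entries in $\pi(D)$. If $\tau$ is another faithful representation, then an element of $B_{\pi\oplus\tau}$ is a pair of matrices $(\pi(d_{mn}))$ and $(\tau(d_{mn}))$. One of them is zero only if the other is. Hence both coordinate maps
\begin{equation}\label{span}
B_\pi\longleftarrow B_{\pi\oplus\tau}\longrightarrow B_\tau
\end{equation}
are isomorphisms.

Second, suppose that $\tau(\alpha(d))=u\tau(d)u^*$ for a unitary $u$. Let $U$ be the diagonal operator with entries $u^n$. Then
\[
U^*\tautilde(d)U=\tau(d)\tens\I,\qquad U^*(\I\tens s)U=u\tens s.
\]
So the products $(u\tens s)^n(\tau(d)\tens\I)$ span a copy of $B_\pi$, whatever the pair $(\tau,u)$ is. This is Fell's absorption principle \cite{Fell}. Applied to the pair $(\pitilde,\I\tens s)$, it produces the dual action on $B_\pi$. Applied to an algebra that already has a dual action, it identifies that algebra with $B_\pi$.

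The characterisation of crossed products by means of dual actions is due to Landstad \cite{Lands} for locally compact groups and to Vaes \cite[Theorem 6.7]{Vaes} for regular locally compact quantum groups. Roy and Woronowicz \cite{RW} removed the assumptions of regularity and of the existence of Haar weights. To do so they introduced weak actions. A weak action of $G=(A,\Delta)$ need not map $D$ into $\M(D\tens A)$. For this reason one cannot pass from one representation of the crossed product to another by applying a representation of $D$ to the first leg.

In \cite{RW} this difficulty is met twice. The dual action is implemented by a unitary that comes from a \emph{canonical} Heisenberg pair. Such a pair has first to be built from a Heisenberg and an anti-Heisenberg pair \cite[Proposition 2.2]{RW}. For uniqueness, the norms of sums of three types of products are compared in two $G$-products. This gives an isometry of Banach spaces \cite[Proposition 5.4]{RW}, which is afterwards shown to preserve the involution and the product.

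Our point is that the argument \eqref{span} is not affected by the difficulty. It needs only that the slices of elements of the crossed product lie in $D$, and this is what a weak action provides. Thus the absorption principle holds for weak actions (Proposition \ref{absorb}), and it replaces both constructions. There is a smaller saving in the description of $D$ inside a $G$-product. The identity which shows that the crossed product is an algebra also shows that $D$ is large enough. So the separate computation with the Podle\'s condition in \cite[Proposition 5.2]{RW} can be dropped.

The definitions and the three theorems below belong to Roy and Woronowicz. No result of \cite{RW} is used in the proofs, but we keep two known ideas. One is the morphism $\varphi$ of Section \ref{sec:products} together with the use of its slices; it is due to Vaes and is also the starting point in \cite{RW}. The other is the proof that the crossed product is an algebra, which follows \cite[Propositions 4.1 and 4.2]{RW} and rests on the slice technique of \cite{BS,BSV}. Comparing two representations through their direct sum is folklore. For groups, uniqueness theorems based on the presence of a dual action are well known; see \cite{HQRW}. Spaces of operators whose slices lie in a given operator space are studied, under the name of Fubini products, in \cite{Hamana,CDK}. We shall not need that theory.

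Section \ref{sec:notation} lists the facts about quantum groups that we use and proves two identities for slices. Section \ref{sec:results} states the theorems. The absorption principle is proved in Section \ref{sec:weak}. Section \ref{sec:products} deals with the Landstad algebra and with uniqueness, and Section \ref{sec:crossed} with the dual action. Section \ref{sec:remarks} contains two remarks on the assumptions.

\section{Notation}\label{sec:notation}

All $\cst$-algebras and Hilbert spaces are non-zero, and tensor products of $\cst$-algebras are minimal. We write $\B(K)$, $\B_0(K)$ and $\B(K)_*$ for the bounded operators on $K$, the compact operators and the normal functionals. If $X$ and $Y$ are sets of operators, then $XY$ denotes the \emph{closed linear span} of the products $xy$.

A morphism $\gamma\in\Mor(C_1,C_2)$ is a $^*$-homomorphism $\gamma\colon C_1\to\M(C_2)$ with $\gamma(C_1)C_2=C_2$. Its extension to $\M(C_1)$ is denoted by the same letter, and it is injective when $\gamma$ is. We put $\Rep(C,K)=\Mor(C,\B_0(K))$. If $C\subset\B(K)$ acts non-degenerately, we identify $\M(C)$ with the idealiser of $C$ in $\B(K)$. For a map $\gamma$ into a twofold tensor product we put $\gamma'=\flip\circ\gamma$.

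As in \cite{RW}, a locally compact quantum group $G=(A,\Delta)$ is one that comes from a manageable multiplicative unitary, and $\Ghat=(\Ahat,\Deltahat)$ is its dual. We use only the following basic properties (\cite[Theorem 1.5]{Wor}; see also \cite{SW}).
\begin{enumerate}
\item[Q1.] $\Delta\in\Mor(A,A\tens A)$ and $\Deltahat\in\Mor(\Ahat,\Ahat\tens\Ahat)$ are coassociative, and $(\Ahat\tens\I)\Deltahat(\Ahat)=\Ahat\tens\Ahat$.
\item[Q2.] There is a unitary $V\in\M(\Ahat\tens A)$ such that
\[
(\id\tens\Delta)V=V_{12}V_{13},\qquad(\Deltahat'\tens\id)V=V_{13}V_{23}.
\]
\item[Q3.] $A$ and $\Ahat$ act faithfully and non-degenerately on a Hilbert space $H$ in such a way that $V_{23}V_{12}=V_{12}V_{13}V_{23}$. The slices $(\omega\tens\id)V$ and $(\id\tens\omega)V$, where $\omega\in\B(H)_*$, are dense in $A$ and $\Ahat$ respectively.
\end{enumerate}
We regard $A$ and $\Ahat$ as subalgebras of $\B(H)$. The reader may take for $H$ the space of the multiplicative unitary that defines $G$. The space of any other Heisenberg pair serves equally well; see Section \ref{sec:remarks}.

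By Q2 and Q3 we have $(\id\tens\Delta)V=V_{23}V_{12}V_{23}^*$ and $(\Deltahat'\tens\id)V=V_{12}^*V_{23}V_{12}$. Taking slices gives
\begin{equation}\label{impl}
\Delta(a)=V(a\tens\I)V^*,\qquad\Deltahat'(\ahat)=V^*(\I\tens\ahat)V
\end{equation}
for $a\in A$ and $\ahat\in\Ahat$. Let $A_*$ be the set of restrictions to $A$ of elements of $\B(H)_*$. A functional and its restriction are denoted by the same letter. By \eqref{impl}, $A_*$ is closed under the convolution $\nu*\omega=(\nu\tens\omega)\circ\Delta$.

Let $L$ be a Hilbert space. For $X\subset\B(L\tens H)$ we put
\[
\Sl{X}=\overline{\operatorname{span}}\,\{(\id\tens\omega)x: x\in X,\ \omega\in\B(H)_*\}\subset\B(L).
\]
An operator whose slices all vanish is zero. If $C$ is $A$ or $\Ahat$, then
\begin{equation}\label{emit}
\Sl{(\I\tens C)X}=\Sl{X}=\Sl{X(\I\tens C)}.
\end{equation}
Indeed, $C$ is non-degenerate, so the functionals $\omega(c\,\cdot\,)$ with $c\in C$ span a dense subspace of $\B(H)_*$, and so do the functionals $\omega(\,\cdot\,c)$.

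Whenever a representation $\psi\in\Rep(\Ahat,L)$ is under discussion, we write
\[
S=\psi(\Ahat),\qquad U=(\psi\tens\id)V,\qquad R(Y)=\Sl{U(Y\tens\I)U^*}\quad\text{for }Y\subset\B(L).
\]
Applying $\psi\tens\id$ to the second formula in \eqref{impl} we get
\begin{equation}\label{fell}
(\psi\tens\id)\Deltahat'(\ahat)=U^*(\I\tens\ahat)U.
\end{equation}

\begin{Prop}\label{slices}
For all $X\subset\B(L\tens H)$ and $Y\subset\B(L)$,
\begin{gather}
S\Sl{UXU^*}S=S\Sl{X}S,\label{two}\\
S\,R(Y)=SYS=R(Y)\,S.\label{one}
\end{gather}
\end{Prop}

\begin{proof}
The operator $U$ is a unitary multiplier of $S\tens A$. Hence, by \eqref{emit},
\[
S\Sl{UX}=\Sl{(S\tens A)UX}=\Sl{(S\tens A)X}=S\Sl{X}.
\]
In the same way $\Sl{XU^*}S=\Sl{X}S$. These two rules give \eqref{two}. By Q3 we have $\Sl{U}=\Sl{U^*}=S$. So they also give $S\,R(Y)=S\Sl{(Y\tens\I)U^*}=SYS$ and $R(Y)\,S=\Sl{U(Y\tens\I)}S=SYS$.
\end{proof}

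\section{Main definitions and results}\label{sec:results}

We recall the notions introduced in \cite{RW}.

\begin{Def}\label{def:weak}
A weak $G$-dynamical system $(D,\alpha)$ consists of a $\cst$-algebra $D$ and a bilinear map $\alpha\colon A_*\times D\to D$, called a weak action, such that $\alpha(A_*,d)=\{0\}$ only for $d=0$ and the following conditions hold.
\begin{enumerate}
\item[WA0.] There are a faithful $\pi\in\Rep(D,K)$ and $\pitilde\in\Mor(D,\B_0(K)\tens A)$ with
\begin{equation}\label{pres}
\pi(\alpha(\omega,d))=(\id\tens\omega)\pitilde(d)\qquad(\omega\in A_*,\ d\in D).
\end{equation}
\item[WA1.] The elements $\alpha(\omega,d)$ generate the $\cst$-algebra $D$.
\item[WA2.] $\alpha(\nu,\alpha(\omega,d))=\alpha(\nu*\omega,d)$ for all $\nu,\omega\in A_*$ and $d\in D$.
\end{enumerate}
A pair $(\pi,\pitilde)$ as in {\rm WA0} is called a faithful presentation of $\alpha$ on $K$.
\end{Def}

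Since $A\subset\B(H)$, we may view $\pitilde$ as a representation of $D$ on $K\tens H$. It is faithful, because $\pitilde(d)=0$ forces $\alpha(A_*,d)=\{0\}$. An isomorphism of weak $G$-dynamical systems is an isomorphism $\imath\colon D_1\to D_2$ of $\cst$-algebras with $\imath(\alpha_1(\omega,d))=\alpha_2(\omega,\imath(d))$.

\begin{Def}\label{def:product}
A $G$-product $(B,\beta,\psi)$ consists of a $\cst$-algebra $B$ and injective morphisms $\beta\in\Mor(B,\Ahat\tens B)$ and $\psi\in\Mor(\Ahat,B)$ such that
\begin{gather}
(\id\tens\beta)\circ\beta=(\Deltahat\tens\id)\circ\beta,\label{coact}\\
(\Ahat\tens\I)\beta(B)=\Ahat\tens B,\label{podles}\\
\beta\circ\psi=(\id\tens\psi)\circ\Deltahat.\label{equiv}
\end{gather}
\end{Def}

Relation \eqref{podles} is the Podle\'s condition. Together with \eqref{coact} it says that $\beta$ is a continuous left action of $\Ghat$. An isomorphism of $G$-products is an isomorphism $\jmath\colon B_1\to B_2$ of $\cst$-algebras with $\jmath\circ\psi_1=\psi_2$ and $(\id\tens\jmath)\circ\beta_1=\beta_2\circ\jmath$. For a $G$-product the symbols $S$, $U$ and $R$ refer to $\psi$; thus $U\in\M(B\tens A)$. An element $d\in\M(B)$ is called \emph{invariant} if $\beta(d)=\I\tens d$.

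\begin{Def}\label{def:landstad}
A Landstad algebra of $(B,\beta,\psi)$ is a $\cst$-subalgebra $D\subset\M(B)$ with the following properties.
\begin{enumerate}
\item[C1.] Every element of $D$ is invariant.
\item[C2.] $B=\psi(\Ahat)D$.
\item[C3.] The $\cst$-algebra generated by $R(D)=\Sl{U(D\tens\I)U^*}$ is $D$.
\end{enumerate}
\end{Def}

The correspondence between the two kinds of objects is given by three theorems \cite[Theorems 3.6--3.8]{RW}.

\begin{Thm}\label{thm:landstad}
Every $G$-product $(B,\beta,\psi)$ has exactly one Landstad algebra $D$. It carries the weak action
\begin{equation}\label{alpha}
\alpha(\omega,d)=(\id\tens\omega)\bigl(U(d\tens\I)U^*\bigr).
\end{equation}
\end{Thm}

We call $(D,\alpha)$ the Landstad system of the $G$-product.

\begin{Thm}\label{thm:unique}
Every isomorphism between the Landstad systems of two $G$-products extends in exactly one way to an isomorphism of the $G$-products.
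\end{Thm}

\begin{Thm}\label{thm:crossed}
Let $(D,\alpha)$ be a weak $G$-dynamical system with a faithful presentation $(\pi,\pitilde)$ on $K$. Put
\[
\psi_K(\ahat)=\I_K\tens\ahat,\qquad B_\pi=\psi_K(\Ahat)\pitilde(D)\subset\B(K\tens H).
\]
\begin{enumerate}
\item $B_\pi$ is a $\cst$-algebra, $\psi_K\in\Mor(\Ahat,B_\pi)$ and $\pitilde\in\Mor(D,B_\pi)$.
\item There is exactly one continuous left action $\beta$ of $\Ghat$ on $B_\pi$ such that, for all $\ahat\in\Ahat$ and $d\in D$,
\begin{equation}\label{dual}
\beta(\psi_K(\ahat))=(\id\tens\psi_K)\Deltahat(\ahat),\qquad\beta(\pitilde(d))=\I\tens\pitilde(d).
\end{equation}
\item $(B_\pi,\beta,\psi_K)$ is a $G$-product, its Landstad algebra is $\pitilde(D)$, and $\pitilde$ is an isomorphism of $(D,\alpha)$ onto its Landstad system.
\end{enumerate}
\end{Thm}

In \cite{RW} the last theorem is stated for canonical Heisenberg pairs. Here the Heisenberg pair acting on $H$ is arbitrary.

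\section{Weak actions}\label{sec:weak}

In this section $(D,\alpha)$ is a weak $G$-dynamical system and $(\pi,\pitilde)$ is any faithful presentation of $\alpha$ on a Hilbert space $K$. By a \emph{covariant pair} on $L$ we mean a faithful $\tau\in\Rep(D,L)$ together with $\psi\in\Rep(\Ahat,L)$ such that
\begin{equation}\label{cov}
\tau(\alpha(\omega,d))=(\id\tens\omega)\bigl(U(\tau(d)\tens\I)U^*\bigr)\qquad(\omega\in A_*,\ d\in D).
\end{equation}

\begin{Prop}\label{regular}
The pair $(\pitilde,\psi_K)$ is covariant, and $R(\pitilde(D))$ generates $\pitilde(D)$. The space $B_\pi$ is a $\cst$-algebra acting non-degenerately on $K\tens H$, and $\pitilde$ and $\psi_K$ are morphisms into $B_\pi$.
\end{Prop}

\begin{proof}
For $\psi=\psi_K$ we have $U=V_{23}$, so $U(\pitilde(d)\tens\I)U^*=(\id\tens\Delta)\pitilde(d)$ by \eqref{impl}. For $\nu,\omega\in\B(H)_*$, formula \eqref{pres} and WA2 give
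\begin{align*}
(\id\tens\nu\tens\omega)\bigl(U(\pitilde(d)\tens\I)U^*\bigr)&=\pi(\alpha(\nu*\omega,d))\\
&=\pi(\alpha(\nu,\alpha(\omega,d)))=(\id\tens\nu)\pitilde(\alpha(\omega,d)).
\end{align*}
As $\nu$ is arbitrary, \eqref{cov} holds for $(\pitilde,\psi_K)$.

By \eqref{cov} and WA1, the self-adjoint space $F=R(\pitilde(D))$ generates $\pitilde(D)$. In other words, $\pitilde(D)$ is the closed span of the powers $F^n$, $n\geq1$. By \eqref{one} we have $SF=FS$. Hence $SF^n=F^nS$ for all $n$, and therefore
\[
B_\pi=S\pitilde(D)=\pitilde(D)S.
\]
This implies $B_\pi^*=B_\pi$ and $SB_\pi=\pitilde(D)B_\pi=B_\pi B_\pi=B_\pi$. Finally, $B_\pi$ is non-degenerate because $S$ and $\pitilde(D)$ are.
\end{proof}

The next proposition is the absorption principle.

\begin{Prop}\label{absorb}
For every covariant pair $(\tau,\psi)$ on $L$ there is a faithful representation $\theta\in\Rep(B_\pi,L\tens H)$ such that, for all $\ahat\in\Ahat$ and $d\in D$,
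\begin{equation}\label{theta}
\theta(\psi_K(\ahat))=(\psi\tens\id)\Deltahat'(\ahat),\qquad\theta(\pitilde(d))=\tau(d)\tens\I.
\end{equation}
\end{Prop}

\begin{proof}
Put $\tautilde(d)=U(\tau(d)\tens\I)U^*$. Since $U$ is a unitary multiplier of $\B_0(L)\tens A$, formula \eqref{cov} says that $(\tau,\tautilde)$ is a faithful presentation of $\alpha$. So is $(\pi\oplus\tau,\pitilde\oplus\tautilde)$. By Proposition \ref{regular}, $B_{\pi\oplus\tau}$ is a $\cst$-algebra. It acts block-diagonally on $(K\tens H)\oplus(L\tens H)$, and restriction to the two summands defines surjective $^*$-homomorphisms
\[
p\colon B_{\pi\oplus\tau}\to B_\pi,\qquad q\colon B_{\pi\oplus\tau}\to B_\tau.
\]
By \eqref{emit} and \eqref{pres},
\[
\Sl{B_{\pi\oplus\tau}}=\Sl{(\pitilde\oplus\tautilde)(D)}\subset(\pi\oplus\tau)(D).
\]
Thus every slice of an element $c\in B_{\pi\oplus\tau}$ has the form $\pi(d)\oplus\tau(d)$ with $d\in D$. If $p(c)=0$, then $\pi(d)=0$ and so $d=0$. All slices of $c$ then vanish, and $c=0$. Hence $p$ is an isomorphism, and by symmetry so is $q$.

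On multipliers $p$ and $q$ are still given by restriction. So $q\circ p^{-1}$ sends $\I_K\tens\ahat$ to $\I_L\tens\ahat$ and $\pitilde(d)$ to $\tautilde(d)$. By \eqref{fell}, the representation $\theta(b)=U^*q(p^{-1}(b))U$ satisfies \eqref{theta}.
\end{proof}

\section{$G$-products}\label{sec:products}

Let $(B,\beta,\psi)$ be a $G$-product. We may assume that $B$ acts faithfully and non-degenerately on a Hilbert space $L$. In terms of $\beta'=\flip\circ\beta$, relations \eqref{coact} and \eqref{equiv} read
\begin{equation}\label{flipped}
(\beta'\tens\id)\circ\beta'=(\id\tens\Deltahat')\circ\beta',\qquad\beta'\circ\psi=(\psi\tens\id)\circ\Deltahat'.
\end{equation}
The Podle\'s condition gives $(\I\tens\Ahat)\beta'(B)=B\tens\Ahat$. We need it only through the following consequence of this equality and \eqref{emit}:
\begin{equation}\label{weak}
\Sl{\beta'(B)}=B.
\end{equation}

Following Vaes, define $\varphi\in\Mor(B,B\tens\B_0(H))$ and a self-adjoint subspace $E\subset\M(B)$ by
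\[
\varphi(b)=U\beta'(b)U^*,\qquad E=\Sl{\varphi(B)}.
\]
Call a subspace $Y\subset\M(B)$ \emph{admissible} if its elements are invariant and $SYS=B$.

\begin{Prop}\label{admissible}
The space $E$ is admissible, and $R(Y)=E$ for every admissible $Y$.
\end{Prop}

\begin{proof}
By \eqref{flipped}, Q2 and \eqref{impl} we have, for $b\in B$,
\[
(\beta'\tens\id)U=U_{13}V_{23},\qquad(\beta'\tens\id)\beta'(b)=V_{23}^*\beta'(b)_{13}V_{23}.
\]
The factors $V_{23}$ cancel in $(\beta'\tens\id)\varphi(b)$, which therefore equals $\varphi(b)_{13}$. Slicing the third leg shows that the elements of $E$ are invariant. By \eqref{two} and \eqref{weak},
\[
SES=S\Sl{\beta'(B)}S=SBS=B.
\]
So $E$ is admissible.

Let $Y$ be admissible. For $y\in Y$, invariance gives $\varphi(y)=U(y\tens\I)U^*$. Moreover $\varphi(\psi(\ahat))=\I\tens\ahat$ by \eqref{flipped} and \eqref{fell}. Hence, by \eqref{emit},
\[
R(Y)=\Sl{\varphi(Y)}=\bigl\langle(\I\tens\Ahat)\varphi(Y)(\I\tens\Ahat)\bigr\rangle=\Sl{\varphi(SYS)}=E.\qedhere
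\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:landstad}]
A Landstad algebra $D$ is admissible, since $SDS=BS=B$. So $R(D)=E$, and by C3 the algebra $D$ is generated by $E$. This proves uniqueness.

Conversely, let $D$ be the $\cst$-algebra generated by $E$. Invariant elements form a $\cst$-algebra, so C1 holds. Proposition \ref{admissible} gives $R(E)=E$. Hence, by \eqref{one},
\[
SE=S\,R(E)=SES=B.
\]
It follows that $SE^{n+1}=BE^n\subset B$ for all $n\geq1$. Therefore $SD=B$, which is C2. Now $D$ is admissible, so $R(D)=E$ and C3 holds.

It remains to check that \eqref{alpha} is a weak action. By C3 it takes values in $D$ and satisfies WA1. If $\alpha(A_*,d)=\{0\}$, then $U(d\tens\I)U^*=0$ and $d=0$. The inclusion $D\subset\B(L)$ is non-degenerate, because $DS=(SD)^*=B$. Together with the morphism $d\mapsto U(d\tens\I)U^*$ it forms a faithful presentation, so WA0 holds. Finally $(\id\tens\Delta)U=U_{12}U_{13}$ by Q2, and thus
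\[
\alpha(\nu*\omega,d)=(\id\tens\nu\tens\omega)\bigl(U_{12}U_{13}(d\tens\I\tens\I)U_{13}^*U_{12}^*\bigr)=\alpha(\nu,\alpha(\omega,d)).
\]
This is WA2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
For $k=1,2$ let $(B_k,\beta_k,\psi_k)$ be a $G$-product with Landstad system $(D_k,\alpha_k)$, and let $B_k$ act faithfully and non-degenerately on $L_k$. Let $\imath\colon D_1\to D_2$ be an isomorphism of the systems. Put $\tau_1(d)=d$ and $\tau_2(d)=\imath(d)$ for $d\in D_1$. By \eqref{alpha}, both $(\tau_k,\psi_k)$ are covariant pairs for $(D_1,\alpha_1)$.

Fix a faithful presentation $(\pi,\pitilde)$ of $\alpha_1$ on $K$, and let $\theta_k$ be the faithful representations of $B_\pi$ given by Proposition \ref{absorb}. In view of \eqref{flipped} and C1, formulas \eqref{theta} say that
\[
\theta_k\circ\psi_K=\beta_k'\circ\psi_k,\qquad\theta_k\circ\pitilde=\beta_k'\circ\tau_k.
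\]
By C2 it follows that $\theta_k(B_\pi)=\beta_k'(B_k)$. Since $\beta_k'$ is injective, $\kappa_k=(\beta_k')^{-1}\circ\theta_k$ is an isomorphism of $B_\pi$ onto $B_k$, and $\kappa_k\circ\psi_K=\psi_k$, $\kappa_k\circ\pitilde=\tau_k$.

So $\jmath=\kappa_2\circ\kappa_1^{-1}$ extends $\imath$ and satisfies $\jmath\circ\psi_1=\psi_2$. By C2 it is the only isomorphism with these two properties. The morphisms $(\id\tens\jmath)\circ\beta_1$ and $\beta_2\circ\jmath$ agree on $\psi_1(\Ahat)$ by \eqref{equiv} and on $D_1$ by C1. By C2 they are equal.
\end{proof}

\section{Crossed product construction}\label{sec:crossed}

We now apply the absorption principle to the crossed product itself.

\begin{proof}[Proof of Theorem \ref{thm:crossed}]
Statement (1) is part of Proposition \ref{regular}. By the same proposition, $(\pitilde,\psi_K)$ is a covariant pair on $L=K\tens H$. Let $\theta$ be the corresponding representation from Proposition \ref{absorb}, and put $\beta=\flip\circ\theta$. Then $\beta$ is a faithful representation of $B_\pi$ on $H\tens L$, and \eqref{theta} turns into \eqref{dual}. By Q1,
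\begin{equation}\label{gotpodles}
\begin{aligned}
(\Ahat\tens\I)\beta(B_\pi)&=\Bigl((\id\tens\psi_K)\bigl((\Ahat\tens\I)\Deltahat(\Ahat)\bigr)\Bigr)\bigl(\I\tens\pitilde(D)\bigr)\\
&=\Ahat\tens\psi_K(\Ahat)\pitilde(D)=\Ahat\tens B_\pi.
\end{aligned}
\end{equation}
Multiplying on the left by $\I\tens B_\pi$ and taking adjoints, we get $\beta(B_\pi)(\Ahat\tens B_\pi)=\Ahat\tens B_\pi$. So $\beta\in\Mor(B_\pi,\Ahat\tens B_\pi)$, and \eqref{gotpodles} is the Podle\'s condition.

By \eqref{dual} and the coassociativity of $\Deltahat$, the two sides of \eqref{coact} agree on $\psi_K(\Ahat)$. Both send $\pitilde(d)$ to $\I\tens\I\tens\pitilde(d)$. Since $B_\pi=\psi_K(\Ahat)\pitilde(D)$, they agree on $B_\pi$. For the same reason \eqref{dual} determines $\beta$. This proves (2).

The morphism $\psi_K$ is injective and satisfies \eqref{equiv}, so $(B_\pi,\beta,\psi_K)$ is a $G$-product. The algebra $\pitilde(D)$ satisfies C1 by \eqref{dual}, C2 by the definition of $B_\pi$, and C3 by Proposition \ref{regular}. It is therefore the Landstad algebra. The covariance of $(\pitilde,\psi_K)$ says that the isomorphism $\pitilde\colon D\to\pitilde(D)$ carries $\alpha$ to the action \eqref{alpha}. This proves (3).
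\end{proof}

\section{Two remarks on the assumptions}\label{sec:remarks}

Condition \eqref{weak} is continuity in the weak sense of Baaj, Skandalis and Vaes. For general actions of non-regular quantum groups it does not imply the Podle\'s condition \cite[Section 5]{BSV}. In the presence of $\psi$ it does.

\begin{Prop}
In Definition \ref{def:product}, condition \eqref{podles} may be replaced by \eqref{weak}.
\end{Prop}

\begin{proof}
The proof of Theorem \ref{thm:landstad} used \eqref{podles} only through \eqref{weak}. So under the weaker assumption we still have $B=\psi(\Ahat)D$, where $D$ consists of invariant elements. The computation \eqref{gotpodles}, with $\psi$ and $D$ in place of $\psi_K$ and $\pitilde(D)$, then gives \eqref{podles}.
\end{proof}

The second remark concerns the choice of $H$. It is not needed if one works with the multiplicative unitary that defines $G$. Representations $\sigma$ of $A$ and $\sigmahat$ of $\Ahat$ on one Hilbert space form a Heisenberg pair if
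\[
V_{\sigmahat3}V_{1\sigma}=V_{1\sigma}V_{13}V_{\sigmahat3}.
\]
Here a representation written as an index is applied to the corresponding leg of $V$, which is placed in the middle. It is standard that every Heisenberg pair satisfies Q3 and gives the same space $A_*$. This is part of the set-up of \cite{RW}; see also \cite[Section 3]{Roy}. We recall the reason for completeness.

There is a pair of representations $(\rho,\rhohat)$ with $V_{1\rho}V_{\rhohat3}=V_{\rhohat3}V_{13}V_{1\rho}$ \cite[Lemma 3.6]{MRW}. Slicing the two relations, as in the derivation of \eqref{impl}, gives
\begin{align*}
(\sigma\tens\id)\Delta(a)&=V_{\sigmahat2}(\sigma(a)\tens\I)V_{\sigmahat2}^*,&
(\id\tens\sigmahat)\Deltahat'(\ahat)&=V_{1\sigma}^*(\I\tens\sigmahat(\ahat))V_{1\sigma},\\
(\rho\tens\id)\Delta'(a)&=V_{\rhohat2}^*(\rho(a)\tens\I)V_{\rhohat2},&
(\id\tens\rhohat)\Deltahat(\ahat)&=V_{1\rho}(\I\tens\rhohat(\ahat))V_{1\rho}^*.
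\end{align*}
Thus $(\sigma\tens\rho)\circ\Delta$ is unitarily equivalent both to a multiple of $\sigma$ and to a multiple of $\rho$. Likewise $(\sigmahat\tens\rhohat)\circ\Deltahat$ is equivalent to multiples of $\sigmahat$ and of $\rhohat$. Keeping $(\rho,\rhohat)$ fixed, we see that $\sigma$ and $\sigmahat$ are quasi-equivalent to the defining representations of $A$ and $\Ahat$. In particular they are faithful and have the same normal functionals, as claimed. So Theorem \ref{thm:crossed} holds for every Heisenberg pair, with $B_\pi=(\I\tens\sigmahat(\Ahat))(\id\tens\sigma)\pitilde(D)$.

\begin{thebibliography}{99}

\bibitem{BS} S.~Baaj and G.~Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $\cst$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

\bibitem{BSV} S.~Baaj, G.~Skandalis and S.~Vaes, \emph{Non-semi-regular quantum groups coming from number theory}, Comm. Math. Phys. \textbf{235} (2003), 139--167.

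\bibitem{CDK} J.~Crann, J.~De Ro and J.~Krajczok, \emph{Actions of quantum groups on dual operator spaces and their crossed products}, arXiv:2609.02822 (2026).

\bibitem{Fell} J.~M.~G.~Fell, \emph{Weak containment and induced representations of groups}, Canad. J. Math. \textbf{14} (1962), 237--268.

\bibitem{Hamana} M.~Hamana, \emph{Injective envelopes of dynamical systems}, Toyama Math. J. \textbf{34} (2011), 23--86.

\bibitem{HQRW} A.~an Huef, J.~Quigg, I.~Raeburn and D.~P.~Williams, \emph{Full and reduced coactions of locally compact groups on $\cst$-algebras}, Expo. Math. \textbf{29} (2011), 3--23.

\bibitem{Lands} M.~B.~Landstad, \emph{Duality theory for covariant systems}, Trans. Amer. Math. Soc. \textbf{248} (1979), 223--267.

\bibitem{MRW} R.~Meyer, S.~Roy and S.~L.~Woronowicz, \emph{Quantum group-twisted tensor products of $\cst$-algebras}, Internat. J. Math. \textbf{25} (2014), 1450019.

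\bibitem{Roy} S.~Roy, \emph{The Drinfeld double for $\cst$-algebraic quantum groups}, J. Operator Theory \textbf{74} (2015), 485--515.

\bibitem{RW} S.~Roy and S.~L.~Woronowicz, \emph{Landstad--Vaes theory for locally compact quantum groups}, Internat. J. Math. \textbf{29} (2018), 1850028; arXiv:1606.03728. Statements are numbered as in the arXiv version.

\bibitem{SW} P.~M.~So\l tan and S.~L.~Woronowicz, \emph{From multiplicative unitaries to quantum groups II}, J. Funct. Anal. \textbf{252} (2007), 42--67.

\bibitem{Vaes} S.~Vaes, \emph{A new approach to induction and imprimitivity results}, J. Funct. Anal. \textbf{229} (2005), 317--374.

\bibitem{Wor} S.~L.~Woronowicz, \emph{From multiplicative unitaries to quantum groups}, Internat. J. Math. \textbf{7} (1996), 127--149.

\end{thebibliography}

\end{document}
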